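\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{The independent scattering approximation for many strongly coupled, saturated atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the error of the saturable elastic T-matrix for any number of two-level atoms, which may lie in each other's near field. If the atoms are driven in phase, the relative error is at most of the order of the inverse Rabi frequency, throughout the saturated regime. The prefactor depends on the strength of the couplings but not otherwise on the number of atoms. For other phases, one explicit matrix bounds the distance of the steady state from independence both from above and from below. The T-matrix can then remain wrong by a finite fraction even at infinite saturation.
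\end{abstract}

\maketitle

\section{Introduction}

Multiple-scattering theory builds the response of many atoms from the T-matrix of one atom \cite{LvT}. For intense light, this construction can be kept by dividing the T-matrix by $1+s$, with $s$ the saturation parameter. The inelastic light that the atoms exchange is then ignored. Savels, Mosk and Lagendijk \cite{SML} tested this approximation against the master equation for two atoms driven in phase. They found agreement at low saturation and at large separation. They showed numerically that the two descriptions differ for saturated atoms in each other's near field, and that the difference disappears at very high saturation, where both scattered fields tend to zero.

Two atoms driven in phase can be solved exactly \cite{Richter,Ficek,Fersterer}, and have been treated with dressed states \cite{Macovei}. Larger systems have been studied to first order in the coupling \cite{Ott} and numerically \cite{Lee,Bettles,Ostermann,Scarlatella}. The numerical work indicates that correlations in planar arrays vanish at high intensity \cite{Bettles}, and that strong resonant driving leads to a fully mixed state \cite{Ostermann,Scarlatella}. Barnoy Lapid and Poddubny \cite{BLP} recently proved a size-independent lower bound on decay rates in the limit of strong resonant driving. It vanishes for the non-oscillating modes, which determine the steady state. General error bounds for the secular approximation \cite{Burgarth} concern the evolution operator of the whole system, and the mean-field bounds of Ref.~\cite{Guo} assume couplings of order $1/N$. We know of no published error bound for the steady state of $N$ saturated atoms at strong coupling.

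Our aim is to give such a bound and to find out what limits it. In units of the single-atom decay rate, let $\Omega$ be the Rabi frequency, $\Delta$ the detuning, $J_{ij}$ and $\Gamma_{ij}$ the coherent and incoherent couplings, and $\phi_{ij}=\phi_i-\phi_j$ the differences of the laser phase. We will show that the relative root-mean-square error of the T-matrix dipoles is at most a constant times $\|W\|+1/\Omega$, where
\begin{equation}
W_{ij}=\frac{\Delta\Gamma_{ij}-J_{ij}}{\sqrt{4\Delta^2+1}}\,\sin\phi_{ij}.\label{W}
\end{equation}
In the geometry of Ref.~\cite{SML} we have $W=0$, and the T-matrix becomes exact at large $\Omega$, even in the near field at $s\approx1$. We will also show that the term in $W$ cannot be removed. In-phase illumination, which was regarded in Ref.~\cite{SML} as a convenience, is therefore essential.

At fixed $N$, convergence to independent atoms can be anticipated from dressed-state perturbation theory. What is new here is a quantitative estimate, with lower bounds, that needs neither weak coupling nor a bound on subradiant lifetimes. The tools are adapted from earlier work: entropy production and the relative entropy method \cite{Spohn,Yau}, Kosaki's variational treatment of the logarithm \cite{Kosaki}, Pickl's counting of particles outside a reference state \cite{Pickl}, and H\"ormander's use of commutators to recover undamped directions \cite{Hormander}. The representation of the dissipator by commutators with spin operators also appears in Ref.~\cite{BLP}.

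Sections II and III set up the two approaches. Section IV derives an entropy balance for the atoms, which we use in Section V to compare the approaches. Section VI treats time-dependent states and states the limits of the results.

\section{The density matrix approach for $N$ atoms}

We consider $N$ identical two-level atoms at fixed positions, with a common dipole orientation, in a plane wave. We work in the rotating frame and absorb the phase $\phi_i$ into the operators $\sigma_i^\pm$. The master equation \cite{Lehmberg} is
\begin{align}
\dot\rho&=\mathcal L\rho=-i[H,\rho]+\mathcal L_1\rho,\qquad
H=\frac12\sum_i(\Omega\sigma_i^x-\Delta\sigma_i^z),\qquad \mathcal L_1=\mathcal D+\mathcal V,\label{master}\\
\mathcal D\rho&=\sum_i\Bigl(\sigma_i^-\rho\sigma_i^+-\tfrac12\{\sigma_i^+\sigma_i^-,\rho\}\Bigr),\qquad
\mathcal V\rho=\sum_{i\ne j}g_{ij}[\sigma_j^-\rho,\sigma_i^+]+\text{H.c.}\nonumber
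\end{align}
Here $g_{ij}=G_{ij}e^{-i\phi_{ij}}$, with $G_{ij}=\Gamma_{ij}/2+iJ_{ij}$ for $i\neq j$ and $G_{ii}=0$. The matrices $J$ and $\Gamma$ are real and symmetric, and $\Gamma$ is positive semidefinite with $\Gamma_{ii}=1$. Equation (\ref{master}) has the Lindblad form, with jump operators $L_\mu=\sum_jv_{\mu j}\sigma_j^-$ such that
\[
\sum_\mu\bar v_{\mu i}v_{\mu j}=A_{ij}\equiv\Gamma_{ij}e^{-i\phi_{ij}},\qquad A=1+g+g^\dagger .
\]

We describe the geometry by two numbers $M\ge1$ and $0<\eta\le1$ such that
\begin{equation}
\|G\|\le M,\qquad
\frac1N\sum_i\Bigl|\sum_jG_{ij}e^{\pm i\phi_j}\Bigr|^4\le M^4,\qquad
|\Gamma_{ij}|\le1-\eta\quad(i\ne j),\label{hyp}
\end{equation}
where $\|\cdot\|$ is the operator norm. Then $\|A\|=\|\Gamma\|\le3M$. We never assume that $M$ is small. Such numbers exist for any distinct positions in free space, and $\eta$ depends only on the smallest separation. The first two conditions hold if $M\ge\max_i\sum_j|G_{ij}|$. At a fixed smallest separation, $M$ is therefore bounded for a chain with axial dipoles. It is $O(\ln N)$ for any chain, $O(N^{1/2})$ in a plane and $O(N^{2/3})$ in space.

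The steady state of an isolated atom depends on a single complex number:
\begin{equation}
\rho_0(u)=\frac{(1+u\sigma^-)(1+\bar u\sigma^+)}{2+|u|^2},\qquad u=\frac{2\Delta+i}{\Omega},\qquad s=\frac2{|u|^2}.\label{rho0}
\end{equation}
Its dipole is $d_0=\Tr\rho_0\sigma^-=\bar u/(2+|u|^2)$. By the saturated regime we mean $s\ge s_0$, for an arbitrary fixed $s_0>0$. The letters $c$ and $C$ denote positive constants that depend only on $s_0$. Starred constants and $O_*$ may also depend on $M$ and $\eta$, but not on $N$. We will often use
\[
1/\Omega=\im u\le|u|\le C,\qquad c|u|\le|d_0|\le|u|.
\]

To measure how far a state $\rho$ is from $\Pi=\rho_0^{\otimes N}$, we regard $\xi=\sqrt\rho$ as a unit vector in the $N$-fold tensor product of the space of $2\times2$ matrices, with inner product $\av{X,Y}=\Tr X^\dagger Y$. Let $P_i$ project the $i$th factor on $\sqrt{\rho_0}$, let $n_i=1-P_i$, and define
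\begin{equation}
\epsilon^2=\frac1N\sum_i\|n_i\xi\|^2\le1.
\end{equation}
Write $P_i\xi=\sqrt{\rho_0}\otimes\xi_1$. Then $\rho=\xi\xi^\dagger$ lies within $2\|n_i\xi\|$ of $\rho_0\otimes\xi_1\xi_1^\dagger$ in trace norm, and $\Tr_i\rho$ lies equally close to $\xi_1\xi_1^\dagger$. With $d_i=\av{\sigma_i^-}$ and $\|d\|_{\rm rms}^2=N^{-1}\sum_i|d_i|^2$, it follows that
\begin{equation}
\frac1N\sum_i\|\rho-\rho_0^{(i)}\otimes\Tr_i\rho\|_1^2\le16\epsilon^2,\qquad
\|d-d_0\|_{\rm rms}\le4\epsilon.\label{meaning}
\end{equation}
Thus a small $\epsilon$ means that a typical atom is in the single-atom state and is independent of all other atoms taken together.

\section{The T-matrix approach for $N$ atoms}

In our units, the saturable T-matrix element of Ref.~\cite{SML} is $t_0=d_0/\Omega=[(2\Delta+i)(1+s)]^{-1}$. Multiple scattering to all orders gives dipoles $d_i^T$ that obey
\begin{equation}
d_i^T=t_0\Bigl(\Omega-2i\sum_jg_{ij}d_j^T\Bigr).
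\end{equation}
With $\mathbf 1=(1,\dots,1)$, the solution is $d^T-d_0\mathbf 1=-2id_0(t_0^{-1}+2ig)^{-1}g\mathbf 1$. The imaginary part of the matrix $t_0^{-1}+2ig$ is $s+A\ge s_0$, so its inverse has norm at most $1/s_0$. If $\Omega\ge4M$, that norm is at most $2/\Omega$, because $|t_0|\le1/\Omega$. In all cases,
\begin{equation}
\|d^T-d_0\|_{\rm rms}\le CM^2|u|/\Omega.\label{Tbound}
\end{equation}

In both approaches the dipoles determine the elastic field. The forward amplitude is proportional to $\bar d=N^{-1}\sum_id_i$. The difference between the two elastic fields carries a photon flux $(d-d^T)^\dagger A(d-d^T)\le3MN\|d-d^T\|^2_{\rm rms}$. It is therefore enough to compare the dipoles.

\section{The entropy balance of the atoms}

\subsection{Sums of pair operators}

For a two-atom operator $k$, let $k_{ij}$ be its copy on the ordered pair $(i,j)$. We write
\[
\Phi(k)=\sum_{i\ne j}g_{ij}k_{ij}+\text{H.c.},\qquad \delta\av X=\Tr X(\rho-\Pi).
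\]

\noindent\textbf{Lemma 1.} \emph{For every state and every matrix $\kappa$ with zero diagonal,}
\begin{equation}
\Bigl|\delta\Bigl\langle\sum_{i\ne j}\kappa_{ij}k_{ij}\Bigr\rangle\Bigr|\le C\|\kappa\|\|k\|N\epsilon,\qquad
|\delta\av{\mathcal L_1^\dagger\Phi(k)}|\le CM^2\|k\|N\epsilon.\label{pair}
\end{equation}

\emph{Proof.} Expand $k$ in products of Pauli matrices. The first operator becomes a combination of sums $\sum_ia_iB_i$, with $B_i=\sum_l\kappa_{il}b_l$ and one-atom operators $a,b$ of norm at most one. All of these act on $\xi$ from the left.

For $\tilde b=b-\Tr\rho_0b$ we have $P\tilde bP=0$. Hence $B_i=f_i+F_i+E_i^\dagger$, where
\[
f_i=\Tr(\rho_0b)\sum_l\kappa_{il},\qquad F_i=\sum_l\kappa_{il}\tilde b_ln_l,\qquad E_i=\sum_l\bar\kappa_{il}P_l\tilde b_l^\dagger n_l.
\]
The operators $F_i$ and $E_i$ annihilate $\sqrt\Pi$ and commute with $a_i$. Moreover
\begin{equation}
\sum_i|f_i|^2\le\|\kappa\|^2N,\qquad
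\sum_i\|F_i\xi\|^2\le C\|\kappa\|^2N\epsilon^2,\qquad
\sum_i\|F_i^\dagger\xi\|^2\le C\|\kappa\|^2N,\label{FE}
\end{equation}
and likewise for $E_i$. The last bound uses $\|[F_i,F_i^\dagger]\|\le C\sum_l|\kappa_{il}|^2$. Since
\[
|\delta\av{a_iB_i}|\le C\bigl(|f_i|\,\|n_i\xi\|+\|F_i\xi\|+\|E_i\xi\|\bigr),
\]
the Cauchy--Schwarz inequality gives the first claim. This also covers $\mathcal D^\dagger\Phi(k)$.

For Hermitian $X$ we have $\mathcal V^\dagger X=\sum g_{ij}[\sigma_i^+,X]\sigma_j^-+\text{H.c.}$ Thus $\mathcal V^\dagger\Phi(k)$ is a combination of a bounded number of sums $\sum_ia_iB_iB_i'$ and their adjoints, with kernels $\kappa,\kappa'\in\{g,g^T,\bar g,g^\dagger\}$. With $\tilde B=F+E^\dagger$, we write
\[
BB'=ff'+f\tilde B'+f'\tilde B+\tilde BF'+E^\dagger E'^\dagger+E'^\dagger F+[F,E'^\dagger].
\]
The first term contributes at most $C\sum_i|f_if_i'|\,\|n_i\xi\|\le CM^2N\epsilon$, by the second condition in (\ref{hyp}). Each of the next five terms has an $F$ on the right or an $E^\dagger$ on the left. Its expectation in $\Pi$ vanishes, and (\ref{FE}) bounds its summed expectation in $\rho$ by $CM^2N\epsilon$. The commutator is a sum over $l$ of one-atom terms with weights $\kappa_{il}\kappa'_{il}$. It contributes at most
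\[
C\sum_{il}|\kappa_{il}\kappa'_{il}|\bigl(\|n_i\xi\|+\|n_l\xi\|\bigr)\le CM^2N\epsilon.\qquad\square
\]

We also need the Kubo--Mori covariance in the product state $\Pi_v=\rho_0(v)^{\otimes N}$, for complex $v$ with $|v|^2\le2/s_0$:
\[
(X,Y)_v=\Tr(X\mathcal J_{\Pi_v}Y)-\av X_{\Pi_v}\av Y_{\Pi_v},\qquad \mathcal J_\Pi Y=\int_0^1\Pi^aY\Pi^{1-a}da.
\]
It is real, symmetric and positive semidefinite on Hermitian operators. Pairs without a common atom do not contribute to $(\Phi(k),\Phi(k'))_v$. This quantity is therefore a combination of the sums $\sum\kappa_{ij}\kappa'_{ij}$ and $\sum\kappa_{ij}\kappa'_{il}$, each at most $M^2N$ in modulus. The coefficients are real-bilinear in $k,k'$ and smooth in $v$. Consequently
\begin{equation}
|(\Phi(k),\Phi(k'))_v|+\|\nabla_v(\Phi(k),\Phi(k'))_v\|\le CM^2N\|k\|\|k'\|.\label{cov}
\end{equation}

\subsection{An identity for the relative entropy}

Only the interaction $\mathcal V$ moves the state $\Pi$. We describe this motion by the operator
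\begin{equation}
Q=\mathcal J_\Pi^{-1}\mathcal L\Pi=\Phi(q),\qquad
q=\mathcal J^{-1}_{\rho_0\otimes\rho_0}\bigl([\rho_0,\sigma^+]\otimes\sigma^-\rho_0\bigr).\label{Q}
\end{equation}
Then $\av Q_\Pi=0$ and $\av{\mathcal L^\dagger X}_\Pi=(X,Q)_u$. The operator $q$ is a smooth function of $u$, and (\ref{rho0}) gives
\begin{equation}
q=-u\,\sigma^z\otimes\sigma^-+O(|u|^2).\label{q1}
\end{equation}

Let $\lambda>1$ be the ratio of the eigenvalues of $\rho_0$. It obeys $\lambda^{1/4}-\lambda^{-1/4}=|u|$. We split $\sigma^-=\sum_m\sigma^{(m)}$, with $m=0,\pm1$, such that $\rho_0\sigma^{(m)}\rho_0^{-1}=\lambda^m\sigma^{(m)}$. The jump operators split accordingly into $L_\mu^{(m)}$. The Bloch vector of $\rho_0$ makes an angle with the $z$ axis whose tangent is $2/|u|\ge c$. Hence all three $\sigma^{(m)}$ have norm at least $c$. The component $\sigma^{(0)}$ is a multiple of the difference $\tau$ of the two eigenprojectors of $\rho_0$.

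For invertible $\rho$, put $RY=\rho Y\rho^{-1}$ and $\mathcal S=\Tr\rho(\ln\rho-\ln\Pi)$. The Lindblad form gives
\[
-\dot{\mathcal S}=-\Tr[(\mathcal L\rho)(\ln\rho-\ln\Pi)]=-\sum_\mu\av{L_\mu\xi,(\ln R)L_\mu\xi}+\Tr[(\mathcal L\rho)\ln\Pi].
\]
We insert $-\ln R=\int_0^\infty[(R+z)^{-1}-(1+z)^{-1}]dz$ and complete the square. To this end, define
\[
X_\mu=\sum_m\frac{L_\mu^{(m)}}{\lambda^m+z},\qquad
r_\mu=L_\mu\xi-(R+z)X_\mu\xi=\sum_m\frac{\lambda^m-R}{\lambda^m+z}L_\mu^{(m)}\xi.
\]
Omitting the index $\mu$, we have
\[
\av{L\xi,(R+z)^{-1}L\xi}=\av{r,(R+z)^{-1}r}+\av{X^\dagger L+L^\dagger X-XX^\dagger-zX^\dagger X}.
\]
The last term is linear in $\rho$. Thus $-\dot{\mathcal S}$ is a linear function of $\rho$ plus
\begin{equation}
\mathcal I=\sum_\mu\int_0^\infty\av{r_\mu,(R+z)^{-1}r_\mu}\,dz\ge0.
\end{equation}
At $\rho=\Pi$ all $r_\mu$ vanish, so $\mathcal I$ has a minimum there, among all positive definite matrices. The linear function is therefore the derivative of $-\dot{\mathcal S}$ at $\Pi$. Since $\mathcal J_\Pi^{-1}$ is the derivative of the logarithm, this derivative is $-\av Q$. We obtain the exact balance
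\begin{equation}
\dot{\mathcal S}=\av Q-\mathcal I.\label{balance}
\end{equation}

\subsection{Collective dissipation controls each atom}

For a linear map $D$ on $2\times2$ matrices, let $D_i$ be its action on the $i$th factor, and put
\[
\mathcal E_A(D)=\sum_{ij}A_{ij}\av{D_i\xi,D_j\xi}.
\]
The maps $\partial^mY=\lambda^{m/2}\sigma^{(m)}Y-Y\sigma^{(m)}$ annihilate $\sqrt{\rho_0}$, so $\mathcal E_A(\partial^m)\le CMN\epsilon^2$. They enter $\mathcal I$ through
\[
y_\mu^m\equiv(\lambda^{m/2}-R^{1/2})L_\mu^{(m)}\xi=\sum_jv_{\mu j}\partial_j^m\xi,\qquad \sum_\mu\|y_\mu^m\|^2=\mathcal E_A(\partial^m).
\]

Choose an orthonormal eigenbasis of $R$. Let $y^m$ be the component of $y_\mu^m$ along an eigenvector with eigenvalue $x$, and put $\alpha_m=y^m(\lambda^{m/2}+\sqrt x)/(1+\sqrt x)$. Since $x+z\le(1+\sqrt x)^2$ for $z\le1$, this component contributes at least
\[
\int_0^1\Bigl|\sum_m\frac{\alpha_m}{\lambda^m+z}\Bigr|^2dz
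\]
to $\mathcal I$. Over a common denominator, the sum has a quadratic numerator. Its leading coefficient is $\sum_m\alpha_m$, and its value at $z=-\lambda^m$ is $\alpha_m\prod_{m'\ne m}(\lambda^{m'}-\lambda^m)$. All norms on quadratic polynomials are equivalent. The integral is therefore at least $c|u|^4\sum_m|\alpha_m|^2$, and also at least $c|\sum_m\alpha_m|^2$. Using $|\alpha_m|\ge c|y^m|$ and $|\alpha_m-y^m|\le C|u||y^m|$, we find, with $\partial=\sum_m\partial^m$,
\begin{align}
\mathcal I&\ge c|u|^4\sum_m\mathcal E_A(\partial^m),\label{I1}\\
\mathcal I&\ge c\,\mathcal E_A(\partial)-CM|u|^2N\epsilon^2.\label{I2}
\end{align}

Subradiant modes give $A$ arbitrarily small eigenvalues, so we cannot simply replace $A$ by a multiple of the unit matrix. The next lemma removes the off-diagonal terms by a commutator instead.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $Z=Z^\dagger$ and $D=D^++D^-$ act on one factor, with $[Z,D^\pm]=\pm D^\pm$, $D^\pm=D^\pm n$ and $\|D^\pm\|\le C$. Put $\chi=M^3\eta^{-2}$. Then}
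\begin{equation}
\sum_i\|D_i\xi\|^2\le\mathcal E_A(D)+C\bigl[\chi N\epsilon^2\,\mathcal E_A(Z)\bigr]^{1/2}.\label{compare}
\end{equation}
\emph{This holds for any vector $\xi$ and any one-factor projector $n$, with $N\epsilon^2=\sum_i\|n_i\xi\|^2$, and also with $\Gamma$ in place of $A$.}

\emph{Proof.} Let $B$ be the entrywise real part of $A$, and let $\bar Z_i=\sum_lB_{il}Z_l$. The $Z_l$ are Hermitian and commute, so
\[
\sum_i\|\bar Z_i\xi\|^2\le\|B\|\,\mathcal E_B(Z)\le3M\mathcal E_A(Z).
\]
For signs $a,b$ and $j\ne i$, we have $[\bar Z_i,D_i^{a\dagger}D_j^b]=(bB_{ij}-a)D_i^{a\dagger}D_j^b$. The factor has modulus at least $\eta$. Hence
\[
\sum_{j\ne i}A_{ij}D_i^{a\dagger}D_j^b=[\bar Z_i,D_i^{a\dagger}F_i],\qquad
F_i=\sum_{j\ne i}\kappa_{ij}D_j^b,\qquad \kappa_{ij}=\frac{A_{ij}}{bB_{ij}-a}.
\]
Now $|\kappa_{ij}+aA_{ij}|\le|A_{ij}|^2/\eta$ and $\sum_j|A_{ij}|^2=(A^2)_{ii}\le\|A\|$. It follows that $\|\kappa\|\le CM/\eta$.

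The expectation of the commutator is at most $\|\bar Z_i\xi\|(C\|F_i\xi\|+\|F_i^\dagger D_i^a\xi\|)$ in modulus. Since $F_i$ commutes with $D_i^a$ and $\|[F_i,F_i^\dagger]\|\le C\|\kappa\|^2$,
\[
\|F_i^\dagger D_i^a\xi\|^2\le C\|F_i\xi\|^2+C\|\kappa\|^2\|n_i\xi\|^2.
\]
Finally, $\sum_i\|F_i\xi\|^2\le C\|\kappa\|^2N\epsilon^2$. Summing over $i$, $a$ and $b$ bounds the off-diagonal part of $\mathcal E_A(D)$ by the last term of (\ref{compare}). $\square$

\medskip
We apply the lemma twice. First take $Z=\frac12[\tau,\cdot\,]$, which is a multiple of $\partial^0$, and $D=\partial^{\pm1}$. The identity $\partial^m(Y\sqrt{\rho_0})=\lambda^{m/2}[\sigma^{(m)},Y]\sqrt{\rho_0}$ shows that $\sum_{m=\pm1}\partial^{m\dagger}\partial^m\ge cn$. The lemma and (\ref{I1}) then give
\begin{equation}
N\epsilon^2\le C\chi\sum_m\mathcal E_A(\partial^m)\le C\chi|u|^{-4}\mathcal I.\label{case1}
\end{equation}

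For small $|u|$ we use (\ref{I2}) instead. Let $U$ rotate the real plane spanned by $\sqrt{\rho_0}$ and $1/\sqrt2$, taking the first vector to the second, and let it fix the orthogonal complement. This unitary map preserves Hermiticity, and $\|U-1\|\le C|u|$. Both $U\partial U^\dagger$ and $[\sigma^-,\cdot\,]$ annihilate the unit matrix, and they differ by at most $C|u|$.

Apply $U$ to every factor of $\xi$, and then undo the phase transformation of Section II. We obtain a Hermitian matrix $\xi'$ with $\sum_i\|n_i'\xi'\|^2=N\epsilon^2$, where $n'$ projects on traceless matrices. Let primed forms refer to $\xi'$, and put $Z^{x,y}=\frac12[\sigma^{x,y},\cdot\,]$. Then
\[
\mathcal E_A(\partial)+CM|u|^2N\epsilon^2\ge\tfrac12\mathcal E'_\Gamma(Z^x-iZ^y)=\tfrac12\mathcal E'_\Gamma(Z^x)+\tfrac12\mathcal E'_\Gamma(Z^y).
\]
The cross terms cancel because $\Gamma$ is real and symmetric and all $Z_i^{x,y}\xi'$ are anti-Hermitian. On traceless matrices, $Z^x$ and $Z^y$ are components of a spin one. Thus $(Z^x)^2+(Z^y)^2\ge n'$, and the lemma applies to $(Z,D)=(Z^x,Z^y)$ and to $(Z^y,Z^x)$. Together with (\ref{I2}), it yields
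\[
N\epsilon^2\le C\chi\bigl(\mathcal I+M|u|^2N\epsilon^2\bigr).
\]
If $|u|^2\le c/(\chi M)$, the last term can be absorbed on the left. Otherwise we use (\ref{case1}). In both cases,
\begin{equation}
N\epsilon^2\le C\Lambda\,\mathcal I,\qquad\Lambda=M^{11}\eta^{-6}.
\end{equation}

An invertible state stays invertible under (\ref{master}), and $0\le\mathcal S\le-\Tr\rho\ln\Pi\le CN$. Integrating (\ref{balance}), we arrive at
\begin{equation}
N\int_0^{t}\epsilon^2\,dt'\le C\Lambda\Bigl(CN+\int_0^{t}\av Q\,dt'\Bigr).\label{integrated}
\end{equation}
By continuity this holds for all initial states. Letting $t\to\infty$, we conclude that every steady state obeys
\begin{equation}
N\epsilon^2\le C\Lambda\av Q.\label{key}
\end{equation}

\section{Comparison of the two approaches}

\subsection{General bounds}

It remains to estimate $\av Q$. We write $H=\Omega\sum_ih_i$, where
\[
h=\frac\omega2(\cos2\theta\,\sigma^z+\sin2\theta\,\sigma^x),\qquad
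\omega=\sqrt{1+(\re u)^2/4},\qquad\cos2\theta=-\frac{\re u}{2\omega},
\]
and $0<\theta<\pi/2$. The dressed states are $\ket\up=\cos\theta\ket e+\sin\theta\ket g$ and $\ket\dn=-\sin\theta\ket e+\cos\theta\ket g$. We put $T^+=\ket\up\bra\dn=(T^-)^\dagger$ and $T^z=[T^+,T^-]$.

The commutator with $h_1+h_2$ has eigenvalues $0,\pm\omega,\pm2\omega$. There is thus a unique decomposition
\[
q=q_0+i[h_1+h_2,k],
\]
with $q_0$ in the kernel and $k$ in the range of this commutator. Both are smooth in $u$ and of order $|u|$.

We first evaluate $q_0$ for real $u$. Then $\rho_0(u)$ is diagonal in the dressed basis, with populations $p_\up/p_\dn=\tan^4\theta$. We insert
\[
\sigma^-=\cos^2\theta\,T^--\sin^2\theta\,T^++\sin\theta\cos\theta\,T^z
\]
in (\ref{Q}). The part of $[\rho_0,\sigma^+]\otimes\sigma^-\rho_0$ that commutes with $h_1+h_2$ is
\[
(p_\up-p_\dn)\bigl(p_\up\cos^4\theta\,T^+\otimes T^--p_\dn\sin^4\theta\,T^-\otimes T^+\bigr).
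\]
The two weights are equal. On this operator $\mathcal J^{-1}_{\rho_0\otimes\rho_0}$ is division by $p_\up p_\dn$, so
\[
q_0=\frac u{2\omega}\,w,\qquad w=T^+\otimes T^--T^-\otimes T^+ .
\]

For complex $u$, the difference $q_1=q_0-uw/2\omega$ is smooth and vanishes on the real axis. Its gradient vanishes at $u=0$, because the leading term of (\ref{q1}) is complex-linear in $u$. Hence $\|q_1\|\le C|u|\,\im u=C|u|/\Omega$. The operator $w$ is anti-Hermitian and changes sign when the two atoms are exchanged. Only the antisymmetric part of $\im(ug_{ij})$ therefore enters $\Phi(uw)$, and this part is $-|u|W_{ij}$. We find
\begin{equation}
\Phi(q_0)=\frac{|u|}{2\omega}Q_W+\Phi(q_1),\qquad Q_W\equiv\Phi(uw/|u|)=-4i\sum_{ij}W_{ij}T_i^+T_j^-.\label{QW}
\end{equation}
Note that $\|W\|\le M$. The operator $Q_W$ is a current of dressed excitations between the atoms. We measure its size, and that of the couplings, by
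\[
\nu^2=\frac1N\sum_{ij}W_{ij}^2,\qquad \nu_0^2=\frac1N\sum_{ij}|G_{ij}|^2.
\]

\noindent\textbf{Theorem 1.} \emph{Assume (\ref{hyp}) and $s\ge s_0$. For every $N$ and every steady state of (\ref{master}),}
\begin{equation}
\frac1{M^2}\max\Bigl\{\frac{c\nu_0^2}{\Omega},\ c\nu^2-\frac{CM^2}{\Omega}\Bigr\}
\le\frac{\epsilon}{|u|}\le C\Lambda\Bigl(\|W\|+\frac{M^2}\Omega\Bigr),\label{main}
\end{equation}
\emph{and the error of the T-matrix approach obeys}
\begin{equation}
\frac{\|d-d^T\|_{\rm rms}}{|d_0|}\le C\Lambda\Bigl(\|W\|+\frac{M^2}\Omega\Bigr).\label{maind}
\end{equation}

\emph{Proof.} With $K=\Phi(k)$, we have
\begin{equation}
Q=\tilde Q+\Omega^{-1}\mathcal L^\dagger K,\qquad\tilde Q=\Phi(q_0)-\Omega^{-1}\mathcal L_1^\dagger K.\label{split}
\end{equation}
In a steady state, $\av Q=\av{\tilde Q}$. In the product state, $\av{\tilde Q}_\Pi=-(K,Q)_u/\Omega$.

The state $\Pi_{\re u}$ commutes with $H$, so $i[H,\cdot\,]$ is antisymmetric for the covariance $(\cdot,\cdot)_{\re u}$. It follows that $K$ is orthogonal to both $\Phi(q_0)$ and $i[H,K]$, and hence $(K,Q)_{\re u}=0$. Since $|u-\re u|=1/\Omega$, (\ref{cov}) gives $|(K,Q)_u|\le CM^2N|u|^2/\Omega$. We bound $\delta\av{\tilde Q}$ with Lemma 1 and (\ref{QW}). For any state, the result is
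\begin{equation}
\av{\tilde Q}\le CN|u|\Bigl(\|W\|+\frac{M^2}\Omega\Bigr)\epsilon+\frac{CNM^2|u|^2}{\Omega^2}.\label{Qtilde}
\end{equation}
Inserting this in (\ref{key}) gives the upper bound in (\ref{main}). Equations (\ref{meaning}) and (\ref{Tbound}) then give (\ref{maind}).

For the lower bounds, we use that $(X,Q)_u=-\delta\av{\mathcal L^\dagger X}$ in a steady state. First take $X=Q_W$. It commutes with $H$, so Lemma 1 bounds the right-hand side by $CM^2N\epsilon$. On the left, (\ref{cov}) and (\ref{QW}) give
\[
(Q_W,Q)_u\ge\frac{|u|}{2\omega}(Q_W,Q_W)_{\re u}-\frac{CM^2N|u|}\Omega,\qquad
(Q_W,Q_W)_{\re u}=16p_\up p_\dn N\nu^2.
\]
This proves the bound containing $\nu$.

Next take $X=Q$. Lemma 1 bounds the right-hand side by $CM^2\Omega|u|N\epsilon$, so it suffices to show that $(Q,Q)_u\ge c|u|^2N\nu_0^2$. Expand $Q$ into one-atom terms and two-atom terms $Q_{ij}$, each having zero mean in $\rho_0$ on each of its atoms. These terms are mutually orthogonal, so $(Q,Q)_u\ge c\sum_{i<j}\|Q_{ij}\|^2$.

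The real-linear map $(g_{ij},g_{ji})\mapsto Q_{ij}/|u|$ is continuous in the polar coordinates of $u$, up to $|u|=0$. At $|u|=0$ it is injective by (\ref{q1}). For $u\ne0$ it is injective because
\[
\Tr(\tilde\sigma_i^-\tilde\tau_j\mathcal V\Pi)=g_{ij}\,\Tr(\rho_0\sigma^z)\,\Tr(\rho_0\tilde\tau\sigma^-),
\]
where tildes denote subtraction of the mean. The left-hand side depends only on $Q_{ij}$, and neither trace on the right vanishes. By compactness, $\|Q_{ij}\|\ge c|u||G_{ij}|$. $\square$

\subsection{Atoms driven in phase}

Suppose that $\sin\phi_{ij}=0$ for all pairs. This covers chains and planar samples at normal incidence, and stacks of planes half a wavelength apart. Then $W=0$, and Theorem 1 becomes
\begin{equation}
\frac{c_*\nu_0^2}{\Omega\sqrt s}\le\epsilon\le\frac{C_*}{\Omega\sqrt s},\qquad
\frac{\|d-d^T\|_{\rm rms}}{|d_0|}\le\frac{C_*}\Omega.
\end{equation}
The dependence of $\epsilon$ on both $\Omega$ and $s$ is thus determined up to constants.

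Near-field coupling and saturation together do not by themselves spoil the T-matrix. If $\Omega$ and $\Delta$ grow at fixed $s$, a fixed fraction of the light of each atom remains inelastic, and yet the error tends to zero. The reason is the equality of the two weights found above. In the dressed basis, the exchange of inelastic light obeys detailed balance with respect to the single-atom populations. At a fixed smallest separation, the Rabi frequency needed for a given accuracy grows at most polynomially with $N$. For a chain with axial dipoles it does not grow at all.

\subsection{Arbitrary phases and high saturation}

For any direction of incidence, Theorem 1 gives $\epsilon\le C_*|u|$. The total scattering rate $\gamma=\sum A_{ij}\av{\sigma_i^+\sigma_j^-}$ is $N/2+O_*(N|u|^2)$ in the state $\Pi$. By Lemma 1, the steady state has
\begin{equation}
\gamma=\frac N2\bigl[1+O_*(s^{-1/2})\bigr].\label{rate}
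\end{equation}
This proves, with an error bound, the rate inferred in Ref.~\cite{Ostermann} from small systems. Stationarity of the number of excitations gives $\gamma=-N\Omega\,\im\bar d$. At high saturation the extinction is therefore that of independent atoms, in every geometry.

\subsection{Atoms driven out of phase}

If $\nu$ stays positive, (\ref{main}) shows that $\epsilon/|u|$ does not tend to zero as $\Omega\to\infty$. We now show that this is visible in the elastic field. Put $\Theta=N^{-1}\sum g_{ij}\av{\sigma_i^z\sigma_j^-}$. In the state $\Pi$ it is $O_*(|u|^3)$. Lemma 1, (\ref{q1}) and $\epsilon\le C_*|u|$ give
\[
\Theta=O_*(|u|),\qquad \av Q/N=-2\,\re(u\Theta)+O_*(|u|^3).
\]

By (\ref{rate}), $\im(\bar d-d_0)=O_*(|u|/\Omega)$. The real part of the stationary equation for $\sum_i\sigma_i^-$ reads $\re\bar d=-2\Delta\,\im\bar d+2\,\re\Theta$. An isolated atom obeys the same equation with $\Theta=0$. Hence $\bar d-d_0=2\,\re\Theta+O_*(|u|^2)$. Using $u\,\re\Theta=\re(u\Theta)+O_*(|u|/\Omega)$ and $\Omega|u|\ge2|\Delta|$, we obtain
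\[
\frac{\bar d}{d_0}=1-\frac{2\av Q}{N|u|^2}+O_*\bigl(|u|+|\Delta|^{-1}\bigr).
\]
Equations (\ref{key}) and (\ref{main}) give $\av Q\ge N|u|^2(c_*\nu^4-C_*/\Omega)$. Together with (\ref{Tbound}), this proves our second result.

\medskip
\noindent\textbf{Theorem 2.} \emph{Under the assumptions of Theorem 1, and for $\Delta\ne0$,}
\begin{equation}
\re\frac{\bar d-\bar d^{\,T}}{d_0}\le-c_*\nu^4+C_*\bigl(s^{-1/2}+|\Delta|^{-1}\bigr).
\end{equation}

For large detuning, $\nu^2$ tends to $(4N)^{-1}\sum\Gamma_{ij}^2\sin^2\phi_{ij}$. Whenever this sum is nonzero, the T-matrix overestimates the forward amplitude by a finite fraction in the regime $1\ll|\Delta|\ll\Omega$, however high the saturation.

As an example, take two atoms with $\phi=\phi_{12}$, and let $\Omega\to\infty$ at fixed $\Delta$. Theorem 1 gives $\rho=1/4+O(1/\Omega)$, and the equation for $\sigma_i^z$ gives $\av{\sigma_i^y}=1/\Omega+O(\Omega^{-2})$. If $X$ is traceless on both atoms, then $\mathcal L^\dagger X$ is traceless, and stationarity gives $\av{[\sigma_1^x+\sigma_2^x,X]}=O(\Omega^{-2})$. Up to terms of this order, the equations for $x_i=\av{\sigma_i^x}$ and $\zeta=\frac12\av{\sigma_1^z\sigma_2^y-\sigma_1^y\sigma_2^z}$ close:
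\begin{gather*}
x_1=2\Delta/\Omega+2\zeta\,\im g_{12},\qquad x_2=2\Delta/\Omega-2\zeta\,\im g_{21},\\
(3-2\Gamma_{12}\cos\phi)\,\zeta=x_2\,\im g_{21}-x_1\,\im g_{12}+\re(g_{21}-g_{12})/\Omega.
\end{gather*}
Their solution is
\begin{equation}
\lim_{\Omega\to\infty}\frac{\bar d}{\bar d^{\,T}}=1-\frac{2\Gamma_{12}(\Delta\Gamma_{12}-J_{12})\sin^2\phi}
{(2\Delta-i)\,(3-2\Gamma_{12}\cos\phi+4J_{12}^2\cos^2\phi+\Gamma_{12}^2\sin^2\phi)}.
\end{equation}
For atoms a quarter wavelength apart along the beam, $\phi=\pm\pi/2$, $\Gamma_{12}=3/\pi-12/\pi^3$ and $J_{12}=3/\pi^2$. The error is then about ten percent, both on resonance and at large detuning.

\section{Extension}

The upper bound is not restricted to steady states. Insert (\ref{split}) and (\ref{Qtilde}) in (\ref{integrated}). The term $\mathcal L^\dagger K/\Omega$ integrates to a boundary term, which is at most $CMN$ by Lemma 1. For every initial state, we find
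\begin{equation}
\frac1t\int_0^t\epsilon^2\,dt'\le C\Lambda^2|u|^2\Bigl(\|W\|+\frac{M^2}\Omega\Bigr)^2+\frac{C\Lambda M}{t}.
\end{equation}
The proofs use the free-space couplings only through (\ref{hyp}) and the symmetry and positivity stated in Section II. They apply equally to identical atoms in other reciprocal Markovian environments, such as a lossy waveguide.

The results have limits. The condition $\eta>0$ cannot be dropped: for $\Gamma_{12}=1$ and $\phi_{12}=0$, the singlet state of two atoms is stationary at every intensity. The constants are not uniform as $s_0\to0$. We have not optimized the powers of $M$ and $\eta$, so the theorems give scaling laws and not practical numerical tolerances. Finally, independence at equal times does not imply that the inelastic spectrum is that of one atom. Interactions reshape this spectrum even under strong driving \cite{Scarlatella}.

\section{Summary}

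We have compared the saturable T-matrix with the master equation for any number of atoms at arbitrary coupling strength. For in-phase illumination, the relative error of the dipoles is $O_*(1/\Omega)$ throughout the saturated regime, and the distance of the steady state from independence is of the exact order $1/(\Omega\sqrt s)$. For other illuminations, the matrix (\ref{W}) drives a current of dressed excitations between the atoms. The extinction still approaches that of independent atoms at high saturation, but the elastic amplitude in general does not.

\end{document}
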